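\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
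\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nvar}{n_{\mathrm{var}}}
\newcommand{\niso}{n_{\mathrm{iso}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[Counting pointed families of symplectic varieties]{Counting pointed families of symplectic varieties: a uniform geometric Shafarevich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a primitive symplectic variety and $(B,0)$ a pointed smooth variety. We prove that only finitely many projective locally trivial families over $B$ have fiber $X$ at $0$, and that without projectivity there are still only finitely many generic fibers. Nothing is assumed about the singularities, the second Betti number or nef divisors. We also settle the uniformity question of Fu, Li, Takamatsu and Zou. Over a curve, the number of non-isotrivial families is bounded in terms of $\pi_1(B)$ and the deformation type alone, unless $X$ has complex multiplication. In that case it is $O(D^{1/2+\eps})$, where $D$ is the discriminant of $\NS(X)$. The number of isotrivial families is $O(D^{\rho/2-1+\eps})$ in Picard number $\rho\ge3$, and bounded otherwise. Both exponents are optimal.
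\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polarized families over a pointed base}
By the theorem of Arakelov and Par\v{s}in, a complex curve $B$ carries finitely many non-isotrivial families of smooth curves of genus $g\geq2$. Caporaso \cite{Ca} bounded their number in terms of $g$ and the topology of $B$. For abelian varieties and K3 surfaces finiteness fails, because some families deform \cite{Fal,SZ}. It is restored by prescribing the fiber over a point $0\in B$: a variety with a quasi-finite period map receives only finitely many pointed maps from $(B,0)$. This rests on Deligne's finiteness theorem \cite{De}; see Javanpeykar--Litt \cite{JL}. It applies to symplectic varieties with a polarization of fixed degree.

\subsection{The unpolarized problem}
Fu, Li, Takamatsu and Zou \cite{FLTZ} asked what remains true when no degree is fixed. Let $X$ be a projective primitive symplectic variety and $(B,0)$ a pointed smooth connected variety. A \emph{family} is a proper flat morphism $\cX\to B$ of algebraic spaces whose geometric fibers are projective primitive symplectic varieties, and which is locally trivial, that is, a product \'etale locally on $\cX$. Put
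\begin{align*}
\Shaf(B,X)&=\{\text{projective families with }\cX_0\cong X\}/\cong,\\
\Gen(B,X)&=\{\text{generic fibers of families with }\cX_0\cong X\}/\cong.
\end{align*}
These are the natural sets to count, since there can be infinitely many non-projective families \cite[Proposition 6.2]{FLTZ}.

Theorems 1.1 and 1.2 of \cite{FLTZ} give finiteness under three restrictions. The singularities must be $\QQ$-factorial and terminal. Isotrivial families are excluded when $b_2(X)=4$. Finally, the result on $\Shaf(B,X)$ for $b_2(X)\ne4$ assumes that nef divisors on very general fibers are semi-ample. This last condition comes from the relative cone conjecture \cite{HPX,Fau}. For smooth $X$ it now follows from the proof of the SYZ conjecture \cite{EM,OAI}, which we do not use.

Question 1.5 of \cite{FLTZ} asks whether, for a curve $B$, the size of $\Shaf(B,X)$ is bounded in terms of $\pi_1(B)$ and the deformation type of $X$. A weaker form of the question allows the bound to depend on $X$ itself.

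\subsection{Main results}
We first remove all three restrictions.

\begin{theorem}\label{thm:finite}
Let $X$ be a primitive symplectic variety and $(B,0)$ a pointed smooth connected variety over an algebraically closed field of characteristic $0$. Then $\Shaf(B,X)$ and $\Gen(B,X)$ are finite.
\end{theorem}

This follows from a quantitative statement over $\CC$. Let $\rho(X)$ be the Picard number, and let $D(X)=|\det\NS(X)|$ for the Beauville--Bogomolov form. We say that $X$ is \emph{of CM type} if the Mumford--Tate group of $H^2(X,\QQ)$ is commutative. Let $\niso(B,X)$ be the number of isotrivial families with $\cX_0\cong X$. Let $\nvar(B,X)$ be the number of elements of $\Shaf(B,X)\sqcup\Gen(B,X)$ that come from non-isotrivial families. Each of the two sets has at most $\niso+\nvar$ elements.

An \emph{$r$-curve} is a smooth connected curve whose fundamental group is generated by $r$ elements. We write $r(B,0)\le r$ if there is a pointed morphism $(C,0)\to(B,0)$ from an $r$-curve that is surjective on $\pi_1$. For a curve one can take $C=B$. In general, by the Lefschetz theorem, one can take a general complete intersection curve through $0$ in an affine neighborhood of $0$.

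\begin{theorem}\label{thm:uniform}
Fix a locally trivial deformation type $\sM$, an integer $r$ and $\eps>0$. There is a constant $c$ such that the following hold for every projective $X$ of type $\sM$ and every $(B,0)$ with $r(B,0)\le r$.
\begin{enumerate}
\item If $X$ is not of CM type, then $\nvar(B,X)\le c$.
\item In all cases, $\nvar(B,X)\le c\,D(X)^{1/2+\eps}$.
\item If $\rho(X)\ge3$, then $\niso(B,X)\le c\,D(X)^{\rho(X)/2-1+\eps}$.
\item If $\rho(X)\le2$, then $\niso(B,X)+\nvar(B,X)\le c$.
\end{enumerate}
\end{theorem}

Neither exponent can be lowered.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $B=\PP^1\smallsetminus\{0,1,\infty\}$, with base point $-1$. There are K3 surfaces $X$ with $D(X)$ arbitrarily large for which $\Shaf(B,X)$ has at least $D(X)^{1/2}/8$ non-isotrivial members.
\item Let $(B,0)$ be a pointed smooth curve with $\pi_1(B)\ne1$, let $3\le\rho\le20$ and let $\eps>0$. There are K3 surfaces $X$ of Picard number $\rho$, with $D(X)$ arbitrarily large, such that $\niso(B,X)\ge D(X)^{\rho/2-1-\eps}$.
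\end{enumerate}
\end{theorem}

Thus the weak form of \cite[Question 1.5]{FLTZ} has a positive answer. The strong form fails, and it fails for exactly two reasons: isotrivial families and fibers of CM type.

\begin{remark}
(a) Flat families with $\QQ$-factorial terminal fibers are locally trivial \cite{Na}, so Theorem \ref{thm:finite} contains \cite[Theorems 1.1 and 1.2]{FLTZ}. In general flatness is not enough. The Lefschetz pencils through a smooth quartic surface give infinitely many flat families over $\PP^1$ of K3 surfaces with at worst nodes.

(b) For smooth $X$ with $b_2\ge5$ there are finitely many deformation types in each dimension \cite[Corollary 1.3]{EM}. In that case $c$ depends only on $\dim X$, $r$ and $\eps$.

(c) We do not compute $c$, and we prove optimality only for the K3 deformation type.
\end{remark}

\subsection{Strategy of proof and earlier ideas}
We first bound the discriminant of the lattice $N$ of monodromy invariant classes. For this we embed the primitive cohomology into a fixed unimodular lattice, as in \cite{She,OS,FLTZ22,FLTZ}, and use the Arakelov inequality over the moduli of base curves, in the manner of \cite{Ca,ELT}. It is known that bounded walls \cite{AV,MY,LMP} produce a polarization of bounded degree on a variety with a given Picard lattice \cite{Ta}. We project the walls of \emph{all} fibers to $N$ at once. This gives a relatively ample class of bounded degree and makes the relative cone conjecture unnecessary.

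The main difficulty is that this class can sit in $\NS(X)$ in many ways. We show that only non-rigid families can exploit this. Their monodromy generates a quaternion algebra, as Saito and Zucker \cite{SZ} found for K3 surfaces. When $X$ is not of CM type, we use this algebra to extend isometries of transcendental lattices with bounded denominators. The remaining cases are counted by Siegel's mass formula.

The qualitative phenomena behind Theorem \ref{thm:sharp} are known. They are the many product decompositions of singular abelian surfaces \cite{SM}, and the unboundedness of the number of Enriques involutions \cite{Oh} and of polarizations of given degree \cite{Hu18} on K3 surfaces.

\subsection*{Conventions}
We work over $\CC$, except in the proof of Theorem \ref{thm:finite}. Deformation types are taken in the analytic sense of \cite{BL}; non-projective varieties occur only in Section \ref{sec:psv}. We fix $\sM$, of dimension $2n$, and write $\Lambda$ for its lattice $H^2(X,\ZZ)/\mathrm{torsion}$, with form $q(x)=(x,x)$. The transcendental lattice is $T(X)=\NS(X)^\perp$. Constants implied by $\ll$, and the word ``bounded'', may depend on $\sM$, $r$, $\eps$ and on data declared to be fixed.

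Lattices are integral and nondegenerate, and $L_p=L\otimes\ZZ_p$. A \emph{hyperbolic} lattice has signature $(1,*)$. We put $\Omega_L=\{[\sigma]\in\PP(L_\CC): q(\sigma)=0,\ (\sigma,\bar\sigma)>0\}$. The following standard facts are used freely \cite{Kn,PR}.
\begin{itemize}
\item There are finitely many lattices of given rank and determinant.
\item The group $\rO(L)$ has finitely many conjugacy classes of finite subgroups, and finitely many orbits of tuples with a given nondegenerate Gram matrix.
\item For a nondegenerate sublattice $K\subset L$ we have $|\det K^\perp|\le|\det K|\,|\det L|$. An isometry of $K$ that is trivial on $K^\vee/K$ extends to $L$ by the identity on $K^\perp$.
\end{itemize}

\section{Primitive symplectic varieties}\label{sec:psv}
In this section we recall the results that we quote, and extend some of them to arbitrary symplectic singularities.

\subsection{Periods and moduli}
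The Fujiki relation says that $\int_Xx^{2n}=c_\sM\,q(x)^n$ for a constant $c_\sM>0$. We also need the following facts.
\begin{enumerate}
\item[(A)] \cite[Lemma 4.6, Theorem 4.7, Proposition 5.5]{BL}. We have $H^0(X,T_X)=0$, and the period map of the universal locally trivial deformation of $X$ is a local isomorphism to $\Omega_\Lambda$. Hence, given two families and an isometry of their variations of Hodge structure, the space of compatible isomorphisms between fibers is \'etale over the base.
\item[(B)] \cite[Theorem 1.1]{BL}. Let $b_2\ge5$, and let $\mathfrak M$ be a component of the marked moduli space. Its stabilizer $\Mon\subset\rO(\Lambda)$ has finite index, and the period map $\mathfrak M\to\Omega_\Lambda$ is bijective over very general points.
\item[(C)] \cite[Theorem 4.6, Proposition 4.7]{FLTZ}. Polarized primitive symplectic varieties of given dimension and degree form a separated Deligne--Mumford stack of finite type, with a quasi-finite algebraic period map. So the scheme of isomorphisms between two polarized families is finite over the base. Moreover, the number of polarized varieties with given polarized Hodge lattice is bounded in terms of the dimension and degree.
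\item[(D)] \cite[Proposition 4.2]{FLTZ}. Let $\xi$ be a regular point of codimension one of the base. An isomorphism between the generic fibers of two families identifies their local rings at the generic points of the fibers over $\xi$.
\end{enumerate}

A family $\pi\colon\cX\to B$ has a variation of Hodge structure $\mathbb V=R^2\pi_*\ZZ/\mathrm{torsion}$ with a flat form $q$. If a flat section is everywhere of type $(1,1)$, then its product with $|H^2(X,\ZZ)_{\mathrm{tors}}|$ comes from a section of $\Pic_{\cX/B}$. By a \emph{weak polarization} we mean a flat section that comes from a section of $\Pic_{\cX/B}$ and is ample on some fiber, hence over a dense open set. Every family has one, so $\mathbb V$ is polarizable. For all this see \cite[Propositions 2.17 and 4.10, \S3.1]{FLTZ}. In particular the theorem of the fixed part applies. So does the rigidity theorem: a polarizable variation is determined by its monodromy and its Hodge structure at one point \cite[(7.22), (7.24)]{Sc}.

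\begin{lemma}\label{lem:isotrivial}
A family with $\cX_0\cong X$ is isotrivial if and only if its period map is constant. In that case it is $(X\times B')/G$, where $G$ is the image of a homomorphism $\pi_1(B,0)\to\Aut(X)$, the group $G$ is finite, and $B'\to B$ is the associated $G$-cover.
\end{lemma}
\begin{proof}
An isotrivial family has constant periods. Conversely, if the periods are constant, then the family is a holomorphic fiber bundle by (A). So $\mathrm{Isom}_B(X\times B,\cX)$, a separated algebraic space locally of finite type, is a principal bundle under the discrete group $\Aut(X)$. A connected component $B'$ is irreducible, and its function field is finite over that of $B$. Hence the covering $B'\to B$ is finite. It is Galois and trivializes $\cX$.
\end{proof}

\subsection{Limits of isomorphisms}
The next lemma is a version of the argument of Burns--Rapoport and Huybrechts \cite[Theorem 4.3]{Hu99}; compare \cite[\S6]{BL}.

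\begin{lemma}\label{lem:limit}
Let $\cY$ and $\cY'$ be marked locally trivial families of compact K\"ahler varieties of type $\sM$ over a ball. Suppose that $\omega\in\Lambda_\RR$ is a K\"ahler class on both $\cY_0$ and $\cY_0'$. If $t_i\to0$ and $f_i\colon\cY_{t_i}\to\cY'_{t_i}$ are marked isomorphisms, then a subsequence converges uniformly to a marked isomorphism $\cY_0\to\cY'_0$.
\end{lemma}
\begin{proof}
K\"ahler forms on the central fibers extend continuously to nearby fibers \cite{Bi}. The graphs of the $f_i$ therefore have bounded volume. By Bishop's theorem, a subsequence converges to an effective cycle $\Gamma$ on $\cY_0\times\cY_0'$. Let $p,p'$ be the projections. Then $\Gamma$ has degree one over each factor, and
\begin{equation}\label{eq:cycle}
\int_\Gamma p^*x^j\,p'^*y^{2n-j}=\int_{\cY_0}x^jy^{2n-j}\qquad(x,y\in\Lambda_\CC).
\end{equation}
The central fibers have the same period $\sigma$. By \eqref{eq:cycle}, some component $Z$ of $\Gamma$ has $\int_Zp^*\sigma^n\,p'^*\bar\sigma^n\neq0$. It dominates both factors, so it is bimeromorphic to both.

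On a K\"ahler resolution of $Z$, the classes $\alpha=p^*\omega$ and $\beta=p'^*\omega$ are nef and big, with the same volume $v$. The other components contribute non-negatively to \eqref{eq:cycle} for $x=y=\omega$, so $\alpha^j\beta^{2n-j}\le v$ for all $j$. The Khovanskii--Teissier inequalities give the reverse bound. Hence $\Gamma-Z$ has volume zero and $\Gamma=Z$. The equality case of these inequalities \cite{FX} gives $\alpha=\beta$. Thus $p'$ is constant on the fibers of $p|_Z$, and conversely. By normality, $Z$ is the graph of an isomorphism. It preserves the markings, by \eqref{eq:cycle} with $j=2n-1$ and the Fujiki relation.
\end{proof}

Let $\Aut_0(X)$ be the kernel of $\Aut(X)\to\rO(\Lambda)$. Let $\cC_X\subset\NS(X)_\RR$ be the component of $\{q>0\}$ that contains the ample classes. The first assertion below is due to Hassett--Tschinkel \cite{HT} for manifolds; for singular varieties see also \cite{DO}.

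\begin{corollary}\label{cor:aut}
Let $X$ be projective of type $\sM$.
\begin{enumerate}
\item The group $\Aut_0(X)$ is finite, and its order depends only on $\sM$. The stabilizer in $\Aut(X)$ of a point of $\cC_X$ is finite, and finite subgroups of $\Aut(X)$ have bounded order.
\item Let $b_2\ge5$. A Hodge isometry $g\in\Mon$ that sends some ample class to an ample class is induced by an automorphism of $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Over any Kuranishi space, the space of marked automorphisms of fibers is separated, \'etale by (A), and proper by Lemma \ref{lem:limit}. So it is a finite covering, which gives the first assertion. The stabilizer of a point of $\cC_X$ preserves a positive $3$-space in $\Lambda_\RR$, so it has finite image in $\rO(\Lambda)$. Finite subgroups of $\rO(\Lambda)$ have bounded order.

(2) Take two markings of $X$ that differ by $g$. The period maps place the two marked Kuranishi families over the same ball. By (B), their fibers over very general points are isomorphic as marked varieties. Now apply Lemma \ref{lem:limit}.
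\end{proof}

\subsection{Walls of the nef cone}

\begin{proposition}\label{prop:walls}
Let $b_2\ge5$. There is $w>0$, depending only on $\sM$, with the following property. For every projective $X$ of type $\sM$, the nef classes in $\cC_X$ are cut out by inequalities $(\delta,\cdot)\ge0$ with $\delta\in\NS(X)$ and $q(\delta)\ge-w$.
\end{proposition}
\begin{proof}
For $\QQ$-factorial terminal types this is proved in \cite[\S7]{LMP}. One takes for $\delta$ the primitive wall divisors, whose squares are bounded by \cite[Proposition 7.7]{LMP}.

In general, let $\mu\colon Y\to X$ be a $\QQ$-factorial terminalization. The deformation type $\tau(X)$ of $Y$ does not depend on the choice of $Y$, by \cite[Theorem 6.16]{BL}. We claim that it does not depend on $X$ either. The morphism $\mu$ deforms with $X$ \cite[Lemma 5.20, Proposition 5.22]{BL}. So each projective point of $\mathfrak M$ has a neighborhood on whose projective points $\tau$ is constant. Let $U$ and $U'$ be two such neighborhoods. By Moore's theorem, the lattice $\Mon\subset\rO(3,b_2-3)$ acts ergodically on $\Omega_\Lambda$. Hence the period images of $gU$ and $U'$ meet for some $g\in\Mon$. By (B), the open set $gU\cap U'$ is then nonempty. It contains a projective point by \cite[Theorem 1.2]{BL}, and the claim follows.

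By the Fujiki relation, $q_Y\circ\mu^*=\lambda q_X$, where $\lambda>0$ now depends only on $\sM$. For $\delta\in\NS(Y)$, define $\delta'\in\Lambda^\vee$ by $(\delta',x)=(\delta,\mu^*x)$. This class has type $(1,1)$, and $\mu^*\delta'/\lambda$ is the orthogonal projection of $\delta$ to $\mu^*\NS(X)_\RR$. The complement of that space in $\NS(Y)_\RR$ is negative definite, so $q(\delta')\ge\lambda q(\delta)$. A class on $X$ is nef exactly when its pullback is. We may therefore use the classes $|\det\Lambda|\,\delta'$, where $\delta$ runs through the classes that work for $Y$.
\end{proof}

\section{Chambers and embeddings of lattices}
This section contains the two lattice-theoretic tools. The first produces ample classes of bounded degree, and the second gives the exponents in Theorem \ref{thm:uniform}.

\subsection{Chambers}
Let $N$ be a hyperbolic lattice, $\cC\subset N_\RR$ a component of $\{q>0\}$, and $w>0$. The hyperplanes $v^\perp$, for $v\in N$ with $-w\le q(v)<0$, form a locally finite arrangement in $\cC$. A \emph{$w$-chamber} is a component of its complement. A \emph{flat} is a nonempty intersection of $\cC$ with some of the hyperplanes, possibly none. We write $\Phi_x$ for the smallest flat containing $x\in\cC$.

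\begin{lemma}\label{lem:chambers}
\leavevmode
\begin{enumerate}
\item Each flat is cut out by fewer than $\rk N$ vectors of $N$ whose Gram matrix is negative definite, with entries of size at most $w$. The number of chambers whose closure contains a given flat is bounded in terms of $w$ and $\rk N$.
\item If $x\in\cC$ lies in the closure of a chamber $\cD$, then $\Phi_x\cap\overline\cD$ contains a flat.
\item The isometries of $N$ that preserve $\cC$ have finitely many orbits of chambers.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vectors $v$ orthogonal to a point $x\in\cC$ lie in a negative definite lattice. Since $q(v)\ge-w$, their number is bounded in terms of $w$ and the rank. A chamber with $x$ in its closure is determined by the signs of these vectors on it. A maximal independent set of them cuts out $\Phi_x$.

(2) Choose $y\in\Phi_x\cap\overline\cD$ with $\dim\Phi_y$ minimal. Suppose that some hyperplane meets $\Phi_y$ without containing it. Move from $y$ along a segment in $\Phi_y$ to the first point that lies on such a hyperplane. This point is still in $\overline\cD$ and has a smaller flat, a contradiction. So each $(v,\cdot)$ has constant sign on $\Phi_y$, and $\Phi_y\subset\overline\cD$.

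(3) By (1) there are finitely many orbits of flats. Now use (2) and the bound in (1).
\end{proof}

\begin{lemma}\label{lem:ample}
Let $b_2\ge5$ and fix $e>0$. Let $N$ be a hyperbolic lattice with $\rk N\le b_2$ and $|\det N|\le e$, and let $x\in N$ have $q(x)>0$. Then there is $h\in N$ with $0<q(h)\ll1$ and the following property. For every projective $Y$ of type $\sM$, any isometric embedding $N\to\NS(Y)$ that makes $x$ ample also makes $h$ ample.
\end{lemma}
\begin{proof}
Take $w$ from Proposition \ref{prop:walls}, and choose a $we^2$-chamber $\cD$ of $N$ with $x\in\overline\cD$. There are finitely many possible $N$. So by Lemma \ref{lem:chambers}(3), $\cD$ contains a vector $h\in N$ of bounded square.

Let $N\subset\NS(Y)$ with $x$ ample, and let $\delta$ be one of the classes in Proposition \ref{prop:walls}. Let $\delta'\in N$ be $|\det N|$ times the orthogonal projection of $\delta$ to $N_\QQ$. The complement of $N$ in $\NS(Y)$ is negative definite, so $q(\delta')\ge-we^2$. Hence $(\delta,\cdot)$ has constant sign on $\cD$. As $\cD$ contains ample classes near $x$, all of its points are nef. In particular $h-tx$ is nef for small $t>0$, so $h$ is ample.
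\end{proof}

\subsection{Counting primitive embeddings}

\begin{proposition}\label{prop:count}
Fix a lattice $L$ and a field $F\subset\End(L_\QQ)$ of self-adjoint operators. Let $T\subset L$ be a primitive nondegenerate sublattice such that $T_\QQ$ is an $F$-subspace, of codimension $m\ge1$ over $F$. Assume that $m\le2$ or $F=\QQ$. Then the $F$-linear primitive isometric embeddings $T\to L$ form $\ll|\det T|^{(m-1)/2+\eps}$ orbits under $\rO(L)$.
\end{proposition}
\begin{proof}
Write the form as $\mathrm{Tr}_{F/\QQ}\circ\phi$ with $\phi$ bilinear over $F$. Let $\mathbf G=\Res_{F/\QQ}\SO(\phi)$, and let $\mathbf G(\ZZ_p)$ be the stabilizer of $L_p$. Fix an $\cO_F$-lattice $L'\subset L$ of finite index with $\phi(L',L)\subset\cO_F$. Two embeddings are \emph{in the same genus} if they lie in the same $\mathbf G(\ZZ_p)$-orbit for every $p$.

\step{Step 1: There are $\ll|\det T|^\eps$ genera.}
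For $p$ outside a fixed finite set, $p$ is odd and $(L_p,\phi)$ is unimodular over $\cO_F\otimes\ZZ_p$. By Witt's theorem over local rings \cite[\S4]{Kn}, its orthogonal group is transitive on the primitive embeddings of $T_p$. So there are at most $2^{[F:\QQ]}$ orbits under $\mathbf G(\ZZ_p)$. If also $p\nmid\det T$, there is only one, because the complement of $T_p$ is unimodular and has reflections.

Now let $p$ be in the fixed finite set. Choose an $\cO_F\otimes\ZZ_p$-basis of $T_p\cap L'_p$. Its image under a primitive embedding spans a submodule of bounded index in its saturation in $L_p$. Such frames lie in a compact subset, independent of $T$, of the $\QQ_p$-points of the variety $\mathrm{Fr}$ of $F$-independent frames. Consider the map $(g,x)\mapsto(x,gx)$ from $\mathbf G\times\mathrm{Fr}$ to the variety of pairs of frames with equal Gram matrices. It is smooth, hence open on $\QQ_p$-points. By compactness, two of our frames are $\mathbf G(\ZZ_p)$-equivalent as soon as they are congruent modulo a fixed power of $p$. So the number of orbits at $p$ is bounded.

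\step{Step 2: Reduction to a class number.}
Fix a genus, and identify $T$ with its image under one member $\iota$. Put $K=T^\perp$, so that $|\det K|\ll|\det T|$. Let $\mathbf H=\Res_{F/\QQ}\SO(K_\QQ,\phi)\subset\mathbf G$ and $U_p=\mathbf H(\QQ_p)\cap\mathbf G(\ZZ_p)$. By Witt's theorem, any member of the genus can be written as $\gamma\iota=g\iota$ with $\gamma\in\mathbf G(\QQ)$ and $g\in\prod\mathbf G(\ZZ_p)$. Attach to it the class of $\gamma^{-1}g$ in
\[
\mathrm{Cl}=\mathbf H(\QQ)\backslash\mathbf H(\mathbb A_f)/\textstyle\prod_pU_p.
\]
Suppose $\gamma'^{-1}g'=\alpha\gamma^{-1}gu$ with $\alpha\in\mathbf H(\QQ)$ and $u\in\prod U_p$. Then $\gamma'\alpha\gamma^{-1}=g'u^{-1}g^{-1}$ lies in $\rO(L)$ and sends $\gamma\iota$ to $\gamma'\iota$. It is thus enough to show $|\mathrm{Cl}|\ll|\det K|^{(m-1)/2+\eps}$. This is trivial for $m=1$.

\step{Step 3: The case $m=2$.}
Let $x\wedge y$ act by $v\mapsto\phi(x,v)y-\phi(y,v)x$. Then $E=F\oplus\bigwedge^2_FK_\QQ$ is a quadratic \'etale $F$-algebra acting on $K_\QQ$, and $\mathbf H$ is its torus of elements of norm one. Put $K'=K\cap L'$. The order $\cO=\cO_F\oplus\bigwedge^2_{\cO_F}K'$ preserves $K'$ and has discriminant $\ll|\det K|$. Moreover $\bigwedge^2K'$ maps $L$ into $K'$. For $z\in\cO_p^\times$, the identity $z/\bar z-1=\bar z^{-1}(z-\bar z)$ therefore shows that $z/\bar z\in U_p$. By Hilbert's Theorem 90, the map $z\mapsto z/\bar z$ induces a surjection $\Pic(\cO)\to\mathrm{Cl}$. We conclude by the standard bound $|\Pic(\cO)|\ll|\mathrm{disc}\,\cO|^{1/2+\eps}$ for orders of bounded degree.

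\step{Step 4: The case $m\geq3$, $F=\QQ$.}
Let $A$ be a Gram matrix of $K$ and $\nu=m(m-1)/2$. The Lie algebra of $\mathbf H$ consists of the matrices $\xi A$ with $\xi$ skew-symmetric. We measure volumes with the invariant form equal to $d\xi=\bigwedge_{i<j}d\xi_{ij}$ at the identity.

The Cayley transform $u=(1+\xi A)(1-\xi A)^{-1}$ satisfies $u^{-1}du=2R\,d\xi\,R^{t}A$ with $R=(1+\xi A)^{-1}$. So the invariant form pulls back to $2^\nu\det(1-\xi A)^{1-m}d\xi$. Suppose that $\xi$ is $p$-integral and $\det(1-\xi A)$ is a unit. Then $u-1=2(1-\xi A)^{-1}\xi A$ maps $K_p^\vee$ into $K_p$, so $u\in U_p$. The polynomial $\det(1-\xi A)$ has degree at most $m$ and constant term $1$. Therefore
\[
\vol(U_p)\ge|2|_p^\nu\max(1-m/p,\ p^{-\nu})\gg1.
\]
For $p\nmid2\det K$ we have the better bound $\vol(U_p)\ge p^{-\nu}|\SO(K/pK)|\ge(1-p^{-2})^m$. Hence $\prod_p\vol(U_p)\gg|\det K|^{-\eps}$.

Diagonalizing $A$ over $\RR$ identifies the measure on $\mathbf H(\RR)$ with $|\det K|^{-(m-1)/2}$ times a fixed Haar measure on a standard orthogonal group. For this fixed measure, the covolumes of arithmetic subgroups are bounded below. In the definite case this follows from Minkowski's bound on finite subgroups of $\mathrm{GL}_m(\QQ)$, and otherwise from the Kazhdan--Margulis theorem \cite[Chapter XI]{Ra}. So each element of $\mathrm{Cl}$ contributes $\gg|\det K|^{-(m-1)/2-\eps}$ to the volume of $\mathbf H(\QQ)\backslash\mathbf H(\mathbb A)$. That volume is the Tamagawa number $2$ \cite[\S5.3]{PR}, which finishes the proof.
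\end{proof}

\begin{corollary}\label{cor:tuples}
Fix a nondegenerate Gram matrix of size $s\geq1$. For projective $X$ of type $\sM$ with $\rho(X)>s$, the tuples in $\NS(X)$ with this Gram matrix form $\ll D(X)^{\rho(X)/2-1+\eps}$ orbits under the Hodge isometries of $H^2(X,\ZZ)/\mathrm{torsion}$.
\end{corollary}
\begin{proof}
It suffices to treat the tuples in one $\rO(\Lambda)$-orbit. Let $v$ be one of them and $L=v^\perp\subset\Lambda$. Any other is $g^{-1}v$ with $g\in\rO(\Lambda)$, and it gives a primitive embedding $g|_{T(X)}\colon T(X)\to L$. Suppose $g'=\gamma g$ on $T(X)$, where $\gamma\in\rO(\Lambda)$ fixes $v$. Then $g'^{-1}\gamma g$ is a Hodge isometry sending $g^{-1}v$ to $g'^{-1}v$. These $\gamma$ form a subgroup of bounded index in $\rO(L)$. Apply Proposition \ref{prop:count} with $F=\QQ$ and $m=\rho(X)-s$, noting that $|\det T(X)|\ll D(X)$.
\end{proof}

\section{Period maps and bounded polarizations}
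In this section we reduce the counting of non-isotrivial families to the counting of period maps with finitely many targets.

\subsection{Maps from curves of bounded topology}
Fix a lattice $P$ of signature $(2,*)$ and rank at least $3$, and a neat subgroup $\Gamma\subset\rO(P)$ of finite index. The quotient $S=\Gamma\backslash\Omega_P$ is smooth and quasi-projective, and holomorphic maps from algebraic curves to $S$ are algebraic \cite{Bo}. A map $f\colon C\to S$ has a monodromy homomorphism $\pi_1(C)\to\Gamma$, defined up to conjugacy.

\begin{proposition}\label{prop:curves}
Consider pointed $r$-curves $(C,0)$ and morphisms $f\colon C\to S$.
\begin{enumerate}
\item As $C$ and $f$ vary, the monodromy groups form finitely many conjugacy classes in $\Gamma$.
\item For each $C$, the monodromy homomorphisms form $\ll1$ conjugacy classes.
\item For each $(C,0)$ and each $s\in S$, there are $\ll1$ maps with $f(0)=s$.
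\end{enumerate}
\end{proposition}
\begin{proof}
The genus $g$ and the number $\ell$ of punctures of $C$ are bounded. So all $(C,0)$ occur in one family of smooth projective curves with marked points, over a base $\mathcal T$ of finite type. Each $f$ extends to a map $\overline C\to\overline S$ to the Baily--Borel compactification, on which the Hodge line bundle is ample. By the Arakelov inequality \cite{JZ}, the degree of this bundle on $\overline C$ is bounded in terms of $g$ and $\ell$. The maps $f$ therefore form a constructible subset of a relative Hom scheme of finite type over $\mathcal T$. Replace this subset by the disjoint union $\mathcal H$ of finitely many smooth strata.

The family of punctured curves over $\mathcal H$ is topologically locally trivial, so the monodromy is locally constant on $\mathcal H$. This gives (1). It also gives (2), since the fibers of $\mathcal H\to\mathcal T$ have a bounded number of connected components. By the rigidity theorem, evaluation at the base point $\mathcal H\to\mathcal T\times S$ has countable fibers. These fibers are thus finite, and so of bounded size. This is (3).
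\end{proof}

\subsection{Polarizations of bounded degree}
Put
\[
\Gamma_\Lambda=\{g\in\rO(\Lambda):(g-1)\Lambda^\vee\subset3\Lambda\}.
\]
This is a neat normal subgroup of finite index. From now on $r(B,0)\le r$, and we fix a curve $(C,0)\to(B,0)$ as in the definition. For a family over $B$, let $(C',0')\to(C,0)$ be the covering defined by the kernel of $\pi_1(C,0)\to\rO(\Lambda)/\Gamma_\Lambda$. It is an $r'$-curve with $r'\ll1$.

\begin{proposition}\label{prop:polarization}
Every non-isotrivial family of type $\sM$ over $B$ has a weak polarization $h$ with $q(h)\ll1$. If the family is projective, $h$ can be chosen ample on every fiber.
\end{proposition}
\begin{proof}
Start with any weak polarization $x$, chosen ample on all fibers in the projective case. Let $G\subset\rO(\Lambda)$ be the monodromy group. Then $G'=G\cap\Gamma_\Lambda$ is the monodromy group of $C'$. The invariant lattices $N=\Lambda^G$ and $N'=\Lambda^{G'}$ contain $x$. They are Hodge substructures by the theorem of the fixed part, so they are nondegenerate.

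We first bound $\det N$. For this we may double the form and assume that $\Lambda$ is even. By \cite[Theorem 1.12.4]{Ni}, the lattice $P=x^\perp$ embeds primitively in the fixed unimodular lattice $P^\sharp=U^{2}\oplus E_8(-1)^{b_2}$. The projection $\Lambda^\vee\to P^\vee$ is surjective, so $(g-1)P^\vee\subset3P$ for $g\in G'$. Extension by the identity thus embeds $G'$ in the congruence subgroup $\Gamma^\sharp\subset\rO(P^\sharp)$ of level $3$. It is the monodromy group of the induced period map $C'\to\Gamma^\sharp\backslash\Omega_{P^\sharp}$.

In both $\Lambda$ and $P^\sharp$, the complement of the $G'$-invariants is the saturation in $P$ of $\sum_{g\in G'}(g-1)P$. By Proposition \ref{prop:curves}(1), this lattice has bounded determinant. Hence so does $N'$. The index $e=[G:G']$ is bounded, and averaging gives $eN'\subset N\oplus(N^\perp\cap N')$. So $|\det N|\ll1$.

The period map is not constant, by Lemma \ref{lem:isotrivial}. Hence the fixed part $N$ has type $(1,1)$ at every point, and $\rk N^\perp\ge3$. Thus $N$ is a hyperbolic sublattice of $\NS(\cX_b)$ for all $b\in B$. If $b_2\le4$, then $N$ has rank one, and we let $h$ be its generator on the ray of $x$. If $b_2\ge5$, we take $h$ from Lemma \ref{lem:ample}. In both cases $q(h)\ll1$, and $h$ is ample wherever $x$ is. Finally, multiply $h$ by $|H^2(X,\ZZ)_{\mathrm{tors}}|$, which depends only on $\sM$.
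\end{proof}

\subsection{Recovering a family from its periods}
The specialization argument in the next proof follows \cite[\S4.4]{FLTZ}.

\begin{proposition}\label{prop:recover}
Fix $d>0$. Consider the weakly polarized families of type $\sM$ over $B$ for which $(\mathbb V,q,h)$ lies in a given isomorphism class, with $q(h)\le d$. They have $\ll1$ generic fibers. The number of those on which $h$ is everywhere ample is $\ll1$.
\end{proposition}
\begin{proof}
Take finitely many such families $\cX^1,\cX^2,\dots$ and identify their variations with $\mathbb V$. Let $U\subset B$ be the dense open set where $h$ is ample on all of them. For both assertions it suffices to show that the $\cX^j_U$ fall into $\ll1$ isomorphism classes.

Let $I^{ij}\to U$ be the scheme of isomorphisms from fibers of $\cX^i$ to fibers of $\cX^j$ that induce the identity of $\mathbb V$. It is finite by (C) and \'etale by (A). Pick $b\in U$. By (C), the polarized fibers $\cX^j_b$ fall into $\ll1$ classes, and $(\mathbb V_b,h)$ has $\ll1$ Hodge isometries. After dividing the families into $\ll1$ groups, we may therefore assume that every $I^{1j}$ is nonempty. Then $I^{1j}$ is a torsor under the finite \'etale group scheme $I^{11}$, and $\cX^j_U$ is the twist of $\cX^1_U$ by this torsor.

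We claim that $I^{1j}$ is unramified at each point $\xi\in B$ of codimension one. Let $B'$ be the normalization of $B$ in a finite Galois extension that splits $I^{1j}$. Let $\xi'\in B'$ lie over $\xi$, and let $\tau$ be in its inertia group. A point $f\in I^{1j}(\CC(B'))$ gives an automorphism $g=f^{-1}\circ f^\tau$ of finite order. By (D), $g$ acts on the discrete valuation ring of $\cX^1_{B'}$ at the generic point of the fiber over $\xi'$. Since $\tau$ acts trivially on the fibers over $\xi'$, the maps $f$ and $f^\tau$ agree on residue fields. So $g$ is trivial on the residue field. It also fixes a uniformizer coming from $B'$. In characteristic zero, an automorphism of finite order with these properties is the identity. This proves the claim.

By purity, $I^{11}$ and all the $I^{1j}$ extend to finite \'etale covers of $B$. The torsors are thus given by cocycles of $\pi_1(B)$ with values in $\Aut_0(\cX^1_b)$. There are at most $|\Aut_0(\cX^1_b)|^r$ cocycles, and this is bounded by Corollary \ref{cor:aut}.
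\end{proof}

\section{Finiteness of non-isotrivial families}
We now prove the bounds on $\nvar$. The key result is the following. Keep $P$, $\Gamma$ and $S$ fixed as in Proposition \ref{prop:curves}. For $\sigma\in\Omega_P$, let $T_\sigma\subset P$ be the smallest primitive sublattice whose complexification contains $\sigma$.

\begin{theorem}\label{thm:points}
Let $(C,0)$ be a pointed $r$-curve and $T$ a lattice with a Hodge structure. Consider the points $f(0)=\Gamma\sigma$, where $f\colon C\to S$ is nonconstant and $T_\sigma$ is Hodge isometric to $T$. Their number is $\ll|\det T|^{1/2+\eps}$. It is $\ll1$ unless $T$ is of CM type and $\rk T\le\rk P-2$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:points}}
By Proposition \ref{prop:curves}(1) and (2), we may fix the monodromy $\theta\colon\pi_1(C,0)\to\Gamma$ and let the constants depend on its image $\Delta$. Let $\Sigma\subset\Omega_P$ be the set of values $\sigma$, at the base point, of the nonconstant $\theta$-equivariant period maps for which $T_\sigma\cong T$. We must bound the number of $\Gamma$-orbits that meet $\Sigma$.

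\step{Step 1: Either $|\Sigma|\le2$, or the monodromy is quaternionic.}
Write $P_\CC=\bigoplus W_i\otimes Z_i$, where the $W_i$ are distinct irreducible representations of $\pi_1(C,0)$. We use \cite[Proposition 1.13]{De}. Each $W_i$ carries a polarizable complex variation of Hodge structure, unique up to shift. Every polarizable variation with monodromy $\theta$ comes from these and from gradings of the vector spaces $Z_i$.

Let $\sigma\in\Sigma$, and let $W\otimes Z$ be the summand that contains it. The line $\sigma$ is the tensor product of the top graded pieces of $W$ and $Z$. Since the period map is not constant, $W$ has more than one graded piece. All summands other than $W\otimes Z$ and its complex conjugate have type $(1,1)$. So $\theta$ determines $W$ up to complex conjugation. If $\dim Z=1$, it follows that $|\Sigma|\le2$, and we are done.

Otherwise $Z$ also has more than one piece, since its top piece is a line. There are only three Hodge types, so $W$ and $Z$ have exactly two pieces each. The product of the bottom pieces is the line $\bar\sigma$. Hence $\dim W=\dim Z=2$, and the summand $W\otimes Z$ contains $\sigma$ and $\bar\sigma$ for every $\sigma\in\Sigma$.

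Let $V\subset P_\QQ$ be the rational isotypic component with $W\otimes Z\subset V_\CC$. There are finitely many possible $V$ for a given $\Delta$. The summands of $V_\CC$ are Galois conjugates of $W\otimes Z$. So the algebra $Q\subset\End(V)$ generated by $\Delta$ is a quaternion algebra over its center $F$, and $\dim_FV=4$. For each $\sigma\in\Sigma$, the space $V$ is a Hodge substructure, hence nondegenerate. Since $Q_\CC$ is a product of algebras $\End(W_i)$, the algebra $Q$ is a Hodge substructure of $\End(V)$. Its Hodge structure \emph{does not depend on $\sigma$}, and $F$ has type $(0,0)$.

The adjoint $a\mapsto a^*$ preserves $Q$, hence $F$. An element $a\in F$ acts on $\sigma$ and $\bar\sigma$ by the same scalar. Since $(a\sigma,\bar\sigma)=(\sigma,a^*\bar\sigma)$, we get $a^*=a$.

Put $L=V\cap P$. A subgroup of finite index in $\rO(L)$ extends to $\Gamma$, so it suffices to count the $\rO(L)$-orbits that meet $\Sigma$. The space $T_{\sigma,\QQ}$ is an $F$-subspace of $V$, of dimension $j=\rk T/[F:\QQ]$. We have $j\ge2$, because $\sigma$ and $\bar\sigma$ lie in one eigenspace of $F$. If $j=4$, then $T_\sigma=L$ for all $\sigma\in\Sigma$, and there is just one orbit. For the other cases, recall that the Hodge endomorphisms of $T_\QQ$ form a field $E$, since they act faithfully on the line $T^{2,0}$.

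\step{Step 2: The case $j=2$.}
The Hodge group of $T$ lies in the torus $\Res_{F/\QQ}\SO(T_{\sigma,\QQ})$. So $T$ is of CM type, and clearly $\rk T\le\rk P-2$. Choose Hodge isometries $\iota_\sigma\colon T\to T_\sigma$. Each of them induces one of at most $[F:\QQ]$ embeddings $F\to E$. If $\sigma$ and $\sigma'$ give the same embedding, then $\iota_{\sigma'}\iota_\sigma^{-1}\colon T_\sigma\to L$ is an $F$-linear primitive isometric embedding that sends $\sigma$ to $\sigma'$. Proposition \ref{prop:count}, with $m=2$, gives $\ll|\det T|^{1/2+\eps}$ orbits.

\step{Step 3: The case $j=3$; extending isometries.}
Here $E=F$. Indeed, otherwise $[E:F]=3$ and $\dim_ET_\QQ=1$. The adjoint involution is then trivial on $E$, so $\sigma$ and $\bar\sigma$ lie in one eigenspace of $E$. This is impossible, because those eigenspaces are lines.

For $\sigma\in\Sigma$, write $V=T_{\sigma,\QQ}\oplus Fx$ with $x$ a Hodge class. The map $Q\to V(1)$, $a\mapsto ax$, is a morphism of Hodge structures. The algebra $Q_\CC$ acts faithfully on $Q_\CC x$ and has nonzero elements of type $(1,-1)$. So $Qx$ is not purely of type $(1,1)$, and it contains $T_\sigma$ as well as $Fx$. The map is therefore an isomorphism. We have $Q=F\oplus Q^0$ as Hodge structures, where $Q^0$ is the space of elements of reduced trace zero. It follows that $T_{\sigma,\QQ}=Q^0x$.

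Let $\sigma'\in\Sigma$ be a second point, with Hodge class $x'$, and let $g\colon T_\sigma\to T_{\sigma'}$ be a Hodge isometry. It corresponds to a Hodge automorphism of $Q^0$, that is, to an element of $F^\times$. After rescaling $x'$, we have $g(ax)=ax'$ for $a\in Q^0$. The same formula for $a\in Q$ defines a $Q$-linear automorphism $\tilde g$ of $V$. It is an isometry. Indeed, $(x,a^*bx)=(x',a^*bx')$ for $a,b\in Q^0$. These products $a^*b$ span $Q$, so the equality holds for all $a,b\in Q$.

\step{Step 4: The case $j=3$; bounding denominators.}
Let $\cO\subset Q$ be the order generated by $\Delta$. It preserves $L$. We claim that there is an integer $e>0$, depending only on $\cO$ and $L$, such that
\begin{equation}\label{eq:hyperplane}
eL\subset\cO\cdot(L\cap H)\qquad\text{for every $F$-hyperplane }H\subset V.
\end{equation}
For all but finitely many $p$, the ring $\cO\otimes\ZZ_p$ is the product of the rings $M_2(\cO_{F,\mathfrak p})$ over $\mathfrak p\mid p$. Then every $\cO$-submodule of the four-dimensional space $L/\mathfrak pL$ has even dimension over $\cO_F/\mathfrak p$. The image of $L\cap H$ has dimension three, so it generates the whole space. By Nakayama's lemma, $L\cap H$ generates $L_p$. For each remaining $p$, the same parity argument shows that the index of $\cO\cdot(L_p\cap H)$ in $L_p$ is finite for every $F\otimes\QQ_p$-hyperplane $H$. By Nakayama's lemma again, this index is locally constant on the compact space of hyperplanes. So it is bounded, which proves \eqref{eq:hyperplane}.

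Now fix $\sigma$ and let $\sigma'$ vary. We have $\tilde g(\cO T_\sigma)=\cO T_{\sigma'}$, so \eqref{eq:hyperplane} gives
\[
eL\subset\tilde g^{-1}L\subset e^{-1}L.
\]
There are $\ll1$ such lattices. If $\sigma_1$ and $\sigma_2$ give the same one, then $\tilde g_2\tilde g_1^{-1}\in\rO(L)$ sends $\sigma_1$ to $\sigma_2$. Hence there are $\ll1$ orbits. \qed

\subsection{Proof of Theorem \ref{thm:uniform} for $\nvar$}
Give each non-isotrivial family with $\cX_0\cong X$ a weak polarization $h$ as in Proposition \ref{prop:polarization}. By Proposition \ref{prop:recover}, it suffices to count the triples $(\mathbb V,q,h)$.

Since $q(h)$ is bounded, we can mark the central fiber so that $h$ lies in a fixed finite subset of $\Lambda$. Let $\theta\colon\pi_1(C,0)\to\rO(\Lambda)$ be the monodromy. Its reduction $\bar\theta$ modulo $\Gamma_\Lambda$ has $\ll1$ possibilities. So we may fix $h$ and $\bar\theta$, and hence $(C',0')$. Put $P=h^\perp$, let $\Gamma$ be the stabilizer of $h$ in $\Gamma_\Lambda$, and let $S=\Gamma\backslash\Omega_P$. Each family gives a period map $f\colon C'\to S$. This map is not constant. Otherwise the monodromy over $B$ would be finite, and the periods would be constant by the theorem of the fixed part.

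The map $f$ determines the triple. To see this, suppose that two families give the same $f$. Change one marking by an element of $\Gamma$ so that the central fibers have the same period $\sigma$. This does not change $\bar\theta$. The lifts of $f$ to the universal cover of $C$ now agree. So for $\gamma\in\pi_1(C,0)$, the element $\theta_1(\gamma)^{-1}\theta_2(\gamma)$ of $\Gamma$ fixes $\sigma$. It is trivial, because $\Gamma$ acts freely. As $\pi_1(C,0)$ surjects onto $\pi_1(B,0)$, the two variations on $B$ have the same monodromy and the same fiber at $0$. They agree by the rigidity theorem.

By Proposition \ref{prop:curves}(3), it remains to count the points $f(0')$. Their transcendental lattice is $T(X)$. It has determinant $\ll D(X)$ and rank $\rk P-\rho(X)+1$. Theorem \ref{thm:points} gives $\ll D(X)^{1/2+\eps}$ points in general, and $\ll1$ points if $X$ is not of CM type or $\rho(X)\le2$. \qed

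\section{Finiteness of isotrivial families and counter-examples}
In this last section we bound $\niso$, deduce Theorem \ref{thm:finite}, and construct the examples of Theorem \ref{thm:sharp}.

\subsection{Proof of Theorem \ref{thm:uniform} for $\niso$}
By Lemma \ref{lem:isotrivial}, we must count the conjugacy classes of homomorphisms $\pi_1(B,0)\to\Aut(X)$ with finite image. The source has $r$ generators, and finite subgroups of the target have bounded order. So it suffices to give a list of finite subgroups, of the required length, such that every finite subgroup $G\subset\Aut(X)$ is conjugate to a subgroup of one of them. Write $\rho=\rho(X)$ and $D=D(X)$.

Suppose first that $\rho\le2$. The action on $\NS(X)$ has finite kernel by Corollary \ref{cor:aut}. Its image is a discrete group of isometries of $\cC_X/\RR_{>0}$, which is a point or a line. Such a group is trivial, of order two, infinite cyclic or infinite dihedral. So $\Aut(X)$ has at most two conjugacy classes of maximal finite subgroups.

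Suppose now that $\rho\ge3$, so that $b_2\ge5$. Let $\Gamma_X$ be the group of Hodge isometries in $\Mon$ that preserve $\cC_X$. By (B) it has bounded index in the group of all Hodge isometries. So Corollary \ref{cor:tuples} also bounds its orbits. Since $\rO(\Lambda)$ has finitely many conjugacy classes of finite subgroups, the lattices $\Lambda^G$ and $(\Lambda^G)^\perp$ fall into finitely many isometry classes. Note that $G$ fixes an ample class $x$. There are three cases.

(i) \emph{$G$ acts trivially on $\Lambda$.} Then $G\subset\Aut_0(X)$.

(ii) \emph{$G$ acts nontrivially on $H^{2,0}(X)$.} Then $\Lambda^G$ is a hyperbolic sublattice of $\NS(X)$. By Lemma \ref{lem:ample}, $G$ lies in the finite stabilizer of an ample class of bounded square. By Corollaries \ref{cor:tuples} and \ref{cor:aut}(2), such classes form $\ll D^{\rho/2-1+\eps}$ orbits under $\Aut(X)$.

(iii) \emph{$G$ acts trivially on $H^{2,0}(X)$ but not on $\Lambda$.} Then $(\Lambda^G)^\perp$ is a nonzero negative definite sublattice of $\NS(X)$. Enlarge the constant $w$ of Proposition \ref{prop:walls}, in terms of $\sM$ only, so that every such lattice is spanned by vectors of square at least $-w$. Choose a $w$-chamber $\cD\subset\cC_X$ with $x\in\overline\cD$. It meets the ample cone, so it lies in the ample cone. The fixed locus of $G$ in $\cC_X$ is a proper flat containing $x$. By Lemma \ref{lem:chambers}(2), it contains a flat $\Phi\subset\overline\cD$. Thus $G$ lies in the pointwise stabilizer of $\Phi$, which is finite.

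By Lemma \ref{lem:chambers}(1) and Corollary \ref{cor:tuples}, the pairs $(\cD,\Phi)$ that arise form $\ll D^{\rho/2-1+\eps}$ orbits under $\Gamma_X$. The chambers $\cD$ consist of ample classes. So by Corollary \ref{cor:aut}(2), two such pairs in one $\Gamma_X$-orbit are in one $\Aut(X)$-orbit. This completes the proof of Theorem \ref{thm:uniform}. \qed

\subsection{Proof of Theorem \ref{thm:finite}}
Over $\CC$ the statement follows from Theorem \ref{thm:uniform}. In general, descend $X$ and $(B,0)$ to an algebraically closed subfield $k_0$ of finite transcendence degree, and fix an embedding $k_0\subset\CC$. Any finite set of families descends, together with its local trivializations, to a larger algebraically closed subfield of finite transcendence degree. That field embeds in $\CC$ over $k_0$. Non-isomorphic families, or generic fibers, stay non-isomorphic under extensions of algebraically closed fields. So the bound for $X_\CC$ and $(B_\CC,0)$ applies. \qed

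\subsection{Proof of Theorem \ref{thm:sharp}(1)}
Let $\mathcal E\to B$ be the Legendre family. Its fiber over $-1$ is $E_0=\CC/\ZZ[i]$. Let $p\equiv3\pmod4$ be prime. The $p+1$ subgroups $J\subset\ZZ[i]$ of index $p$ correspond to the $\mathbb F_p$-lines in $\mathbb F_{p^2}=\ZZ[i]/p$. Each $J$ generates the unit ideal, so a homothety between two of them is multiplication by a unit. Hence the curves $E_J=\CC/J$ give at least $(p+1)/2$ isomorphism classes.

The surfaces $E_0\times E_J$ are all isomorphic, as in \cite{SM}. Indeed, the matrices $\mathrm{diag}(u^{-1},u)\in\mathrm{SL}_2(\mathbb F_{p^2})$ lift to $\mathrm{SL}_2(\ZZ[i])$, and the lifts permute the lattices $\ZZ[i]\oplus J$ transitively. So the smooth projective Kummer families $\mathrm{Km}(\mathcal E\times E_J)\to B$ have the same fiber $X$ over $-1$. They are not isotrivial.

Let $\mathbb H$ be the variation of $H^1$ of the fibers of $\mathcal E$. For the $J$-th family, the very general transcendental lattices form the integral variation $\mathbb H\otimes H^1(E_J,\ZZ)$. The local system $\mathbb H$ has endomorphism ring $\ZZ$. So this variation determines the Hodge structure $H^1(E_J,\ZZ)$, and hence $E_J$. We obtain at least $(p+1)/2$ distinct families.

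Finally, $\mathrm{Hom}(E_0,E_J)=p\ZZ[i]$, with degree form $|z|^2/p$. So $\NS(E_0\times E_J)$ has discriminant $4p^2$. Passing to the Kummer surface doubles the form on the transcendental lattice, which has rank two. Thus $D(X)=16p^2$, and $(p+1)/2>D(X)^{1/2}/8$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}
Put $m=\rho-1\ge2$, and let $t$ be large. Consider the integer vectors $x=(x_{ij})_{1\le i\le j\le m}$ with $mt\le x_{ii}\le2mt$ and $|x_{ij}|\le t$ for $i<j$. Let $L_x$ be the even lattice with basis $h,e_1,\dots,e_m$ and
\[
q(h)=2,\quad(h,e_i)=\delta_{1i},\quad q(e_i)=-2x_{ii},\quad(e_i,e_j)=-x_{ij}\ \ (i<j).
\]
The projections of the $e_i$ to $h^\perp\otimes\QQ$ have a negative definite Gram matrix, with all eigenvalues of size $\asymp t$. So $L_x$ is hyperbolic, $|\det L_x|\asymp t^m$, and $h^\perp$ contains no vector of square $-2$. The projected lattice has $O(1)$ vectors whose square has size $O(t)$. Hence each isomorphism class of pairs $(L_x,h)$ occurs for $O(1)$ vectors $x$.

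The group $L_x^\vee/L_x$ is cyclic exactly when the Gram matrix has corank at most one modulo every prime. For odd $p$, splitting off $h$ leaves an arbitrary symmetric $m\times m$ matrix. So corank at least two is a closed condition of codimension three, and it can be avoided modulo $p$. It can also be avoided modulo $2$: take $x_{1j}=0$ for $j>1$, and let the remaining off-diagonal entries give an alternating form of maximal rank. By Ekedahl's sieve \cite{Ek}, \cite[\S9.3]{PS}, a positive proportion of the $x$ give a cyclic group. We get $\gg t^{m(m+1)/2}$ isomorphism classes of pairs $(L,h)$ with cyclic discriminant group.

Since $\rho\ge3$, such a lattice $L$ is determined by its discriminant form \cite[Corollary 1.13.3]{Ni}. A cyclic group of order $D$ carries $\ll D^\eps$ nondegenerate quadratic forms up to isomorphism. So only $\ll t^{m+\eps}$ lattices occur. One of them, say $L$, therefore contains
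\[
\gg t^{m(m-1)/2-\eps}\gg|\det L|^{\rho/2-1-\eps}
\]
pairwise $\rO(L)$-inequivalent vectors $h$ of square $2$ that are orthogonal to no vector of square $-2$.

Since $\rho\le20$, the lattice $L$ embeds primitively in the K3 lattice \cite[Corollary 1.12.3]{Ni}. By surjectivity of the period map, $L\cong\NS(X)$ for a projective K3 surface $X$. After a change of sign and reflections, each $h$ is ample. It exhibits $X$ as a double plane, whose covering involution $\tau_h$ has invariant lattice $\ZZ h$.

The curve $B$ is not simply connected, so it has a connected \'etale double cover $B'$. Divide $X\times B'$ by the involution that acts as $\tau_h$ on $X$ and as the deck transformation on $B'$. This gives a smooth projective isotrivial family over $B$ with fiber $X$. Its monodromy invariant lattice is $\ZZ h\subset\NS(X)$, so inequivalent vectors $h$ give non-isomorphic families. Decreasing $\eps$ and letting $t\to\infty$ absorbs the implied constant. \qed

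\end{document}
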